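# Zoned In: Efficiency, Neighborhood Guarantees, and Wealth Integration in School Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which school choice mechanisms can guarantee the neighborhood school without sorting families by wealth through the housing market. Schools may be asymmetric, and preferences are general and partly learned after the move. If any school is overdemanded, no wealth-blind Pareto efficient mechanism can do so: some neighborhood sells a sure first choice at a premium. In large probit markets, every such mechanism approaches an auction of seats. Deferred Acceptance with neighborhood-specific lottery handicaps does better. Unless one school is dominant, it keeps the guarantee, eliminates all housing premia, and integrates every neighborhood and school exactly. In large markets with common school qualities, efficiency produces complete stratification, while handicaps produce complete integration at a vanishing cost in match quality. (JEL C78, D47, D63, I24, R31)

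*Keywords:* school choice, housing, wealth segregation, neighborhood priority, Deferred Acceptance, Top Trading Cycles, market design

Families pay for the school seat that comes with a house (Black, 1999). A district that promises residents their local school therefore sells part of its capacity through the housing market, and its assignment mechanism determines what is being sold. Artemov and Tomoeda (2025) show that this channel can overturn the short-term case for school choice. In their symmetric model, neighborhoods become more segregated as the district moves from neighborhood assignment to Deferred Acceptance (DA) to Top Trading Cycles (TTC), and schools usually do too.

Their comparison leaves a design question open. Must a district that keeps the neighborhood guarantee and offers choice accept segregation? We study this question over all wealth-blind mechanisms, strategy-proof or not. We keep their timing, in which families buy houses before learning their final preferences, but drop symmetry and let any ranking of schools arise.

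Our first result is an impossibility. Whenever some school is overdemanded, Pareto efficiency, the neighborhood guarantee, and wealth integration are incompatible (Theorem 1). An efficient mechanism cannot leave two residents holding each other's preferred seats. Together with incentives, this turns the right to one school into the right to every less contested school. One neighborhood then offers a sure first choice, and wealth decides who lives there.

Our second result shows that the guarantee and integration are compatible once exact efficiency is given up. We add to each family's DA lottery number a handicap that depends on its neighborhood and applies only at other schools. Families then pay for a guarantee with lottery odds, which cost the rich as much as the poor. In every market, handicaps can be set so that a neighborhood carries a premium only if its handicap is maximal (Proposition 1). If no school is dominant, a condition on primitives, all premia are zero and integration is exact for every wealth distribution (Theorem 2). The mechanism is strategy-proof, stable for its priorities, and uses no information about wealth.

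Our third result measures what is at stake when there are many schools and preference shocks are normal (Theorem 3). Every efficient mechanism with the guarantee approaches an auction of seats, with house prices in the role of tuition. Handicapped DA integrates exactly and is efficient apart from a vanishing fraction of families. With common school qualities, the former stratifies schools completely, while the latter attains asymptotically maximal match quality (Corollary 1). In these markets, school segregation is thus the cost of removing the last small inefficiency, rather than a cost of choice.

The closest paper is Artemov and Tomoeda (2025). Besides the timing, we take from them the utility of money and the auction benchmark. In a numerical example they also give residents of the undersubscribed zone first claim on vacated seats and find a modest fall in segregation. That policy is the extreme case of our handicap. Grigoryan (2021) allows general preferences without later shocks and shows that DA raises aggregate welfare over neighborhood assignment. Avery and Pathak (2021) study the distributional effects of choice with endogenous housing. Estevan et al. (2017) and Hafalir, Pan, and Tomoeda (2025) study relocation induced by place-based college admission rules.

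With priorities fixed, Calsamiglia and Miralles (2023) show that catchment areas limit access to better schools, and Ortega et al. (2025) show that Pareto improvements over DA cannot change school composition when one group always has priority over another. Che and Tercieux (2026) find that random priorities are asymptotically irrelevant under TTC. We find that purchased priorities become decisive.

Several of our tools have known sources. Nested access is a feature of TTC (Shapley and Scarf, 1974; Leshno and Lo, 2021). Lemma 2 derives it for all efficient mechanisms, in the spirit of Ma (1994), using the acyclicity argument of Bogomolnaia and Moulin (2001). Clearing a market by rationing when a price is held fixed goes back to Drèze (1975), and clearing it with an artificial currency to Hylland and Zeckhauser (1979). The comparison with an auction uses the duality of Shapley and Shubik (1971).

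Section 1 works through an example and Section 2 sets up the model. Section 3 states the results, Section 4 discusses their scope, and Section 5 concludes. Proofs are in the Appendix.

## 1 Example

There is a unit mass of families with a continuous wealth distribution. Six specialized schools have $1/18$ seats each, and each is located in a neighborhood with $1/18$ houses. A seventh neighborhood, $n_0$, has unlimited free housing and an unlimited school $c_0$, which stands for the best of six ordinary schools.

After moving, a family learns its values: $\log 4+\varepsilon_k$ for specialized school $k$ and $\log 6+\varepsilon_0$ for $c_0$, with independent standard Gumbel shocks. We measure utility relative to the expected value of $c_0$.

### 1.1 The value of a house

A family with a free pick among all schools takes a specialized one with probability $4/5$ and has expected utility $\log 5$. A family confined to its local specialized school and $c_0$ takes the former with probability $2/5$ and has expected utility $\log(5/3)$.

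With a single lottery, each mechanism below gives a free pick with probability $a$ to residents of $n_0$ and with probability $b$ to the others. The specialized seats are exactly filled when
$$\tfrac13\left[\tfrac45 b+\tfrac25(1-b)\right]+\tfrac23\cdot\tfrac45a=\tfrac13,\qquad\text{that is,}\qquad 2b+8a=3.$$
A house in a specialized neighborhood is worth
$$\Delta=(b-a)\log 5+(1-b)\log(5/3).$$
Whenever $\Delta>0$, the richest third of families buy these houses.

### 1.2 Wealth segregation

Under TTC, residents trade their seats with one another, so $b=1$. Under DA, all out-of-zone applicants are treated alike, so $b=a$. Adding a handicap $h$ to the lottery numbers of specialized neighborhoods gives $b=a-h$, and $h\approx0.30$ makes $\Delta=0$. No family will then pay a premium, and wealth has no reason to affect residence.

| Mechanism | $a$ | $b$ | $\Delta$ | Specialized seats held by richest third | Match quality, other families | Match quality, all families |
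|---|---|---|---|---|---|---|
| TTC | 0.125 | 1 | 1.41 | 80% | 0.20 | 0.67 |
| DA | 0.30 | 0.30 | 0.36 | 52% | 0.48 | 0.60 |
| Handicapped DA | 0.36 | 0.06 | 0 | 33% | 0.58 | 0.58 |

*Table 1: Long-term outcomes. All three mechanisms guarantee the neighborhood school.*

## 2 Model

There are schools $c_0,\dots,c_m$ and neighborhoods $n_0,\dots,n_m$; we often identify both with their indices. For $k\ge1$, school $c_k$ has $q_k>0$ seats and $n_k$ has $q_k$ houses. We call these schools *scarce* and write $q(S)=\sum_{k\in S}q_k$. Their total capacity is $Q<1$. School $c_0$ and neighborhood $n_0$ are unlimited.

There is a unit mass of families. A family has a signal $s$ in a Euclidean space, school values $v=(v_0,\dots,v_m)$, and a marginal value of money $\omega>0$, so that a lower $\omega$ means greater wealth. The variable $\omega$ is nondegenerate, has mean one, and is independent of $(s,v)$. A family that lives in $n_j$ at price $p_j\ge0$ and attends $c_k$ has utility $v_k-\omega p_j$, where $p_0=0$. It chooses a neighborhood knowing $(s,\omega)$, then learns $v$ and takes part in school assignment.

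**Assumption 1.** Given any $s$, the vector $v$ is integrable and has a positive density on $\mathbb R^{m+1}$. It is also integrable unconditionally.

Let $D_k$ be the probability that $c_k$ is a family's first choice. A scarce school is *overdemanded* if $D_k>q_k$. Total excess demand is $X=\sum_{k\ge1}(D_k-q_k)^+$.

An *assignment* is a random variable $K$ giving a family's school. It is *feasible* if $P(K=k)\le q_k$ for all $k\ge1$. It is *efficient* if no feasible $K'$ has $v_{K'}\ge v_K$ almost surely, with strict inequality on an event of positive probability.

In a continuum, one family's actions do not affect the aggregate. A mechanism that conditions only on residence and messages thus presents residents of $n_j$ with a *menu* $M_j$: the set of lotteries over schools that their messages can produce. We take menus to be compact and work with them directly, which covers the equilibria of manipulable mechanisms as well. Let $U_j(s)=E[\max_{x\in M_j}x\cdot v\mid s]$.

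**Definition 1.** An *equilibrium* consists of menus, prices, and a mixed residential strategy $\sigma(s,\omega)$, inducing a residence $J$ and an assignment $K$, such that:

1. (Optimality) $\sigma(s,\omega)$ is supported on the maximizers of $U_j(s)-\omega p_j$, and $K$ is drawn from a lottery that maximizes $x\cdot v$ over $M_J$.
2. (Housing market clearing) For $j\ge1$, $P(J=j)\le q_j$, with equality if $p_j>0$.
3. (Feasibility) $K$ is feasible.

**Definition 2.** An equilibrium *honors the guarantee* if every neighborhood has a positive mass of residents and every $M_j$ contains a sure seat at $c_j$. It is *efficient* if $K$ is. It is *integrated* if $(J,K)$ is independent of $\omega$.

We require residents because a guarantee that nobody holds is vacuous. Integration means that every neighborhood and every school has the wealth distribution of the population.

### 2.1 How handicapped DA works

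Fix handicaps $h_j\in[0,1]$, with $h_0=0$. A resident of $n_j$ draws $\ell$ uniformly from $[0,1]$ and receives the *number* $t=\ell+h_j$. Each school ranks its own residents first, and orders applicants within each of the two groups by increasing number. Student-proposing DA is then run. Ordinary DA with neighborhood priority is the case $h=0$.

For cutoffs $T_1,\dots,T_m\in[0,2]$ and $T_0=2$, let $B(t)=\{k:T_k\ge t\}$. Give a resident of $n_j$ with number $t$ its favorite school in the *budget set* $\{j\}\cup B(t)$. The cutoffs *clear the market* if this assignment is feasible and fills every school with $T_k<2$. In a continuum, stable matchings are exactly those generated by market-clearing cutoffs (Azevedo and Leshno, 2016). They take the form above because no school has more residents than seats.

**Lemma 1.** *Given residences, all market-clearing cutoffs generate the same assignment, which is therefore the DA outcome.*

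### 2.2 Balanced handicaps

**Definition 3.** An equilibrium of handicapped DA is *balanced* if, for every $j\ge1$, $h_j>0$ implies that $n_j$ is full, and $p_j>0$ implies $h_j=1$.

Excess demand for a neighborhood thus raises its handicap first, and raises its price only after the handicap is exhausted.

**Proposition 1.** *Every market has (i) a balanced equilibrium of handicapped DA, (ii) an equilibrium of ordinary DA, and (iii) an efficient equilibrium. Each can be chosen to honor the guarantee.*

## 3 Main results

### 3.1 Efficiency and wealth segregation

**Lemma 2.** *In an efficient equilibrium that honors the guarantee, there is a linear order $\succ$ on schools, with $c_0$ at the bottom, such that $M_j$ contains a sure seat at every school $l\preceq j$.*

Efficiency rules out leaving a resident at $c_j$ when it prefers a school lower in the order. A resident that ranks the lower school first and $c_j$ a close second can then be kept whole only by receiving the lower school for sure. Every other resident can imitate it.

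Let $\Lambda=E[\max_kv_k]-\sup_{K}E[v_K]$, with the supremum over feasible assignments, be the per capita loss from scarcity. Call signals *connected* if their support is connected and $E[f(v)\mid s]$ is continuous in $s$ for every Lipschitz $f$. This includes the case of no signals.

**Theorem 1.** *Suppose that some school is overdemanded. In every efficient equilibrium that honors the guarantee:*

1. *Residents of the most expensive neighborhoods receive their first choice for sure, and the price of these neighborhoods is at least $\Lambda>0$.*
2. *If signals are connected, both the probability of living in these neighborhoods and match quality $E[v_K\mid\omega]$ are nonincreasing and nonconstant in $\omega$. In particular, the equilibrium is not integrated.*
3. *If $\omega$ takes arbitrarily small values, every overdemanded school enrolls a disproportionate share of the richest families.*

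The hypothesis cannot be dropped: if no school is overdemanded, everyone can receive a first choice at zero prices. Efficiency is compatible with the guarantee alone, by Proposition 1. It is compatible with integration alone, under a serial dictatorship that ignores residence. We turn to the remaining pair.

### 3.2 Handicaps and wealth integration

For a nonempty set $S$ of scarce schools, let $v_{-S}=\max_{k\notin S}v_k$, where the maximum includes $c_0$. For $j\in S$, define
$$g_j(S\mid s)=E\big[(v_j-v_{-S})^+\mid s\big],\qquad g(S\mid s)=E\big[(\max_{k\in S}v_k-v_{-S})^+\mid s\big].$$
For a family that can already attend any school outside $S$, these are the values of access to $c_j$ and of access to all of $S$. Next, let
$$\theta_k=\sup_sP(v_k>v_0\mid s),\qquad \alpha=\min_{k\ge1}\frac{q_k(1-\theta_k)}{D_k}.$$
Residents who prefer $c_0$ vacate a share of at least $1-\theta_k$ of the seats at $c_k$. The proof shows that, as a result, a family with no handicap gets a free pick with probability at least $\min\{\alpha,1\}$. Call $S$ *large* if $\sum_{k\in S}\max\{D_k,q_k\}\ge X$.

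**Definition 4.** The market has *no dominant school* if, for every large $S$ and every $j\in S$,
$$P\big(g_j(S\mid s)>\alpha\, g(S\mid s)\big)<q_j .$$

In words, too few families to fill $n_j$ prefer sure access to $c_j$ to a chance $\alpha$ of access to a large set of schools containing it.

**Theorem 2.** *If the market has no dominant school, all housing prices are zero in every balanced equilibrium. Moreover, there is a balanced equilibrium that honors the guarantee and is integrated, and its handicaps can be chosen independently of the wealth distribution.*

At zero prices, wealth can affect residence only through the choices of indifferent families. If these have mass zero, every balanced equilibrium is integrated.

Handicaps are needed for this conclusion. If some school is overdemanded, ordinary DA has $T_k<1$ for some $k$. Every family then strictly prefers $n_k$ to $n_0$ at equal prices, so $p_k>0$.

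### 3.3 Large markets

Fix $\kappa>1$ and a wealth distribution with $E[1/\omega]<\infty$. A *probit market of size $m$* has
$$v_k=\mu_k(s)+\varepsilon_k\quad(k\ge1),\qquad v_0=\mu_0(s)+\max_{1\le i\le m}\varepsilon_{0i}.$$
The $2m$ shocks are independent standard normal variables, independent of $s$. Thus $c_0$ pools $m$ ordinary schools. We require
$$\mu_k(s)\in[0,\kappa],\qquad \frac1{\kappa m}\le q_k\le\frac{\kappa}{m},\qquad X\ge\frac1\kappa .$$
The means and the signal distribution are otherwise arbitrary, so they can encode quality, specialization, and correlated tastes. Since $\kappa$ is arbitrary, shocks may be small relative to the differences known before the move. All $o(1)$ terms refer to $m\to\infty$ and are uniform over markets and equilibria.

Our benchmark is an auction of seats held after preferences are known. It allocates seats to maximize total willingness to pay, $E[v_K/\omega]$.

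Given an order $\succ$ with $c_0$ at the bottom, let $V_k(s)=E[\max_{l\preceq k}v_l\mid s]$. By Lemma 2, an efficient mechanism makes a house in $n_k$ worth at least $V_k(s)$. The next lemma shows that buying such bundles in advance is almost as good as buying single seats afterwards.

**Lemma 3.** *There is $\eta_m\to0$ such that, for every probit market of size $m$, every such order, and every $s$,*
$$E\big[\max_k\,(v_k-V_k(s))\mid s\big]\le\eta_m .$$

**Theorem 3.** *In probit markets of size $m$:*

1. *Every efficient equilibrium that honors the guarantee is asymptotically an auction, with house prices acting as tuition:*
$$E[v_K/\omega]\ge\sup_{K'\text{ feasible}}E[v_{K'}/\omega]-o(1),\qquad E\big[v_K/\omega-p_K\big]\ge E\big[\max_k(v_k/\omega-p_k)\big]-o(1).$$
2. *Under ordinary DA, the distributions of $K$ at any two wealth levels differ by at most $m^{-1+o(1)}$ in total variation.*
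3. *For all large $m$ there is no dominant school, so handicapped DA honors the guarantee and integrates exactly. After fixing the schools of a set of families of mass at most $m^{-1+o(1)}$, its assignment admits no Pareto improvement.*

The contrast is sharpest when families agree on expected quality. Suppose that $\mu_k(s)=\delta_k$ for all $s$, with $\delta_0=0$, and that $\omega$ is atomless. Let $\delta^*(\omega)$ be the quality a family receives under *complete stratification*, in which seats are handed out from best to worst to families from richest to poorest.

**Corollary 1.** *In these markets:*

1. *Every efficient equilibrium that honors the guarantee satisfies $E|\delta_K-\delta^*(\omega)|=o(1)$.*
2. *For large $m$, handicapped DA makes $\delta_K$ independent of wealth, and its match quality $E[v_K]$ is within $o(1)$ of the highest feasible level.*

## 4 Discussions

Some restriction like Definition 4 is unavoidable. If the guarantee is honored at zero prices, every family can secure $\max_jE[v_j\mid s]$. No mechanism can deliver this when $E[\max_jE[v_j\mid s]]$ exceeds the highest feasible match quality. Our condition is sufficient, and we do not claim that it is necessary.

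The limits in Theorem 3 are approached slowly, and in the limit few families attend their local school. Neither feature is needed for exact integration, as Section 1 and the example below show.

Independence of wealth and signals is not needed for zero prices in Theorem 2. It is enough that $v$ be independent of $\omega$ given $s$, and integration then holds conditional on the signal.

### 4.1 Wealth-based priorities

The proof of statement 1 of Theorem 3 uses only the inequality $U_k(s)\ge V_k(s)$. It therefore extends to wealth-dependent menus that satisfy this inequality at every wealth level.

TTC satisfies it whenever each school ranks its residents first, however it ranks everyone else. A school cannot run out of seats while one of its residents is unassigned. That resident therefore does at least as well as choosing among the local school and all schools that fill later. Giving poor families the next-highest priority does not prevent TTC from approaching the auction.

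### 4.2 The Artemov–Tomoeda example

The preferences in Artemov and Tomoeda (2025) violate Assumption 1, since no family ranks two scarce schools above $c_0$. This makes DA efficient in their model, so the conflict in Theorem 1 does not appear there. Handicaps can still be computed directly.

Their example has mass 2 of families and two specialized schools of capacity $q$. Signals are uniform on $[-1,1]$ and shocks are uniform on $\{-1,0,1\}$. The two schools are worth $\pm(s+\varepsilon)$, and $c_0$ is worth zero. Let $a$ and $b$ be the out-of-zone admission probabilities for residents of $n_0$ and of the specialized neighborhoods.

A family with $s\ge0$ obtains $[2s+1+b(1-s)]/3$ in its better specialized neighborhood and $a(s+2)/3$ in $n_0$. The difference increases in $s$. Prices are zero if the difference vanishes at $s=1-q$, and seats clear if $(1-q)a=q(1-b)/3$. These equations give
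$$b=\frac{18q-7q^2-9}{q(6-4q)},\qquad a=\frac{3-2q+bq}{3-q}.$$
For $q\in[(9-3\sqrt2)/7,\,1)$, an interval that starts near $0.68$, we have $0\le b\le a\le1$. The handicap $h=a-b$ then integrates exactly. At $q=3/4$, for instance, $a=3/4$ and $b=1/4$, and two thirds of the residents of specialized neighborhoods attend their local school. At their value $q=0.4$, the handicap reaches its maximum and the mechanism becomes their location-based policy.

## 5 Concluding remarks

A neighborhood guarantee is valuable, and those who hold it pay for it in some currency. Efficient mechanisms enlarge the guarantee into a claim on other schools and leave the housing market to collect the payment. Handicapped DA collects it in lottery odds. When no school is dominant, this removes wealth from both residence and enrollment.

Two questions remain open. One is to characterize exactly the markets in which some mechanism can honor the guarantee and integrate. The other is whether a district can find balanced handicaps by adjusting them to observed house prices.

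## Appendix A: Omitted proofs

Write $V^*(s)=E[\max_kv_k\mid s]$. By Assumption 1, ties among school values have probability zero. Residence depends only on $(s,\omega)$ and independent randomization. Hence, conditional on signal, wealth, residence, and lottery draw, $v$ has its distribution given $s$.

### A.1 Proof of Lemma 1

Let $T$ and $T'$ clear the market, and let $A=\{k:T'_k>T_k\}$. Every school in $A$ is full under $T$. A family attending a school in $A$ under $T$ keeps access to it under $T'$ and gains access only to schools in $A$, so it still attends a school in $A$. By feasibility, no positive mass of other families enters $A$.

Suppose a positive mass of families gains access to some $k\in A$. By Assumption 1, a positive mass of them rank $c_k$ first and $c_0$ second. They move from $c_0$ into $A$, a contradiction. So almost no budget set gains a school. Exchanging $T$ and $T'$ shows that the budget sets coincide. ∎

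### A.2 Proof of Proposition 1

We use two auxiliary facts.

**Fact 1 (fixed point).** *Let $y$ range over a box $\prod_i[\underline y_i,\bar y_i]$. Suppose that $y$ continuously determines prices and, for each neighborhood, a distribution over budget sets. For each $i$, let $Z_i(y,\sigma)$ be the excess demand for some neighborhood or the excess supply of seats at some school. Then there are $y$ and an optimal strategy $\sigma$ such that $Z_i\le0$ whenever $y_i<\bar y_i$, and $Z_i\ge0$ whenever $y_i>\underline y_i$.*

*Proof.* For $\tau>0$, let $\sigma^{\tau,y}$ choose $n_j$ with probability proportional to $\exp\{(U_j(s)-\omega p_j)/\tau\}$. By dominated convergence, $Z(y,\sigma^{\tau,y})$ is continuous in $y$. By Brouwer's theorem, the projection of $y+Z(y,\sigma^{\tau,y})$ onto the box has a fixed point $y^\tau$, and this point satisfies the sign conditions.

Take $\tau\to0$ along a sequence for which $y^\tau\to y$ and $\sigma^{\tau,y^\tau}\to\sigma$ weakly in $L^2$. At any $(s,\omega)$ where $n_j$ is not optimal under $y$, its probability tends to zero. Hence $\sigma$ is optimal, after a change on a null set. Each $Z_i$ is affine in the strategy, with bounded coefficients that converge uniformly. So $Z$ converges and the sign conditions pass to the limit. ∎

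**Fact 2 (serial choice).** *Suppose that $T_k\le T_0$ for all $k$, and that every school with $T_k<T_0$ is full. Suppose that every family outside a set $F$ attends its favorite school in $\{k:T_k\ge t\}$, where $t$ is its number. Then no feasible Pareto improvement leaves the schools of $F$ unchanged.*

*Proof.* Any family that changes school must gain, so it moves to a school with a strictly lower cutoff. The sum $\sum_k(T_0-T_k)P(K=k)$ therefore rises. This is impossible, because all schools with positive weight are full. ∎

Choose $\bar p$ so that
$$P\big(V^*(s)-E[v_0\mid s]\ge\omega\bar p\big)<\min_{j\ge1}q_j .$$
In each construction below $c_0$ is always available, so a neighborhood priced at $\bar p$ has strictly fewer residents than houses.

**(i)** Use coordinates $z_j\in[0,1+\bar p]$ and $T_k\in[0,2]$, with $h_j=\min\{z_j,1\}$ and $p_j=(z_j-1)^+$. Pair $z_j$ with the excess demand for $n_j$, and $T_k$ with the excess supply of seats at $c_k$. The probability of each budget set is continuous in $(z,T)$, so Fact 1 applies.

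The choice of $\bar p$ excludes $z_j=1+\bar p$. Hence no neighborhood is overfull, and $n_j$ is full when $z_j>0$. Schools with $T_k<2$ enroll at least $q_k$, and schools with $T_k>0$ enroll at most $q_k$. If $T_k=0$, only residents attend $c_k$, so it again enrolls at most $q_k$. This is a balanced equilibrium.

Neighborhood $n_0$ has mass at least $1-Q>0$. If $n_j$ is empty, then $h_j=p_j=0$, so for each $\ell$ its budget set contains that of $n_0$. Residents of $n_0$ weakly prefer $n_0$, so they would almost surely attend the same school from $n_j$. Move a small fraction of them, selected independently of type, to $n_j$. Enrollments and optimality are unchanged, and the guarantee is now honored.

**(ii)** Repeat the argument with $h=0$ and $p_j=z_j\in[0,\bar p]$.

**(iii)** Let $q_{\min}=\min_{j\ge1}q_j$. Choose $\beta\in(0,1)$ so that the signals for which $c_0$ is the first choice with probability below $\beta$ have mass at most $q_{\min}/2$. Fix $0<\gamma<\beta q_{\min}/2$. Use coordinates $p_j\in[0,\bar p]$ and $T_k\in[\gamma^m,1]$, with $T_0=1$. Give a resident of $n_j$ the number $\ell T_j$ and the budget set $\{k:T_k\ge\ell T_j\}$, which always contains $j$ and $0$. Apply Fact 1. The housing market clears as before.

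Suppose that some $T_k=\gamma^m$. List $T_0,\dots,T_m$ in decreasing order. Some consecutive pair has ratio at most $\gamma$; let $A$ be the set of schools below this gap. Each has $T_k<1$, so together they enroll at least $q(A)$.

Families living outside the neighborhoods of $A$ have access to $A$ only if $\ell\le\gamma$. Residents of these neighborhoods have mass at most $q(A)$, and those whose first choice is $c_0$ do not attend $A$. They thus contribute at most $q(A)-\beta q_{\min}/2$. Total enrollment in $A$ is below $q(A)$, a contradiction.

Hence all $T_k>\gamma^m$, the assignment is feasible, and schools with $T_k<1$ are full. Fact 2 with $F=\emptyset$ gives efficiency. Since $\ell T_j\le\ell$, empty neighborhoods can be populated as in (i). ∎

### A.3 Proof of Lemma 2

Write $k\to l$ if $P(K=k,\ v_l>v_k)>0$. This relation has no cycle, since otherwise equal small masses of families could trade around it. Nor can $k\to0$ hold, since $c_0$ is unlimited. So there is a linear order, with $c_0$ at the bottom, in which $k\to l$ implies $l\succ k$.

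Take $l\prec j$, so that $j\to l$ fails. Suppose that $d=1-\max_{x\in M_j}x_l>0$. Consider the open set of values
$$0<v_l-v_j<d/2,\qquad v_k<v_j-1\ \text{ for all }k\ne j,l .$$
A positive mass of residents of $n_j$ have such values. Almost all of them choose a lottery with $x_j=0$, because $j\to l$ fails. For such a lottery,
$$x\cdot v-v_j\le d/2-(1-x_l)\le-d/2 .$$
They would do better with the sure seat at $c_j$, a contradiction. Thus $d=0$. The case $l=j$ is the guarantee itself. ∎

### A.4 Proof of Theorem 1

**Statement 1.** Let $c_r$ be the top school in the order of Lemma 2, and let $p^*=p_r$. Then $U_r=V^*\ge U_j$ for all $j$. Every resident of any $n_j$ satisfies
$$U_j(s)-\omega p_j\ge V^*(s)-\omega p^* .\tag{1}$$
All neighborhoods have residents, so $p_j\le p^*$ for all $j$. If $p_j=p^*$, residents of $n_j$ have $U_j(s)=V^*(s)$, so they receive their first choice almost surely. Averaging (1) and using $E[\omega]=1$ gives $p^*\ge E[\max_kv_k-v_K]\ge\Lambda$.

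To see that $\Lambda>0$, choose $b>0$ so that a family's two highest values differ by less than $b$ with probability at most $X/2$. Every feasible assignment denies a mass of at least $X$ its first choice. Hence $\Lambda\ge bX/2$.

**Statement 2.** Let $N^*$ be the set of neighborhoods with price $p^*$, and let $R(\omega)=P(J\in N^*\mid\omega)$. Fix $s$, and suppose that $\omega<\omega'$ choose $j$ and $j'$. Their optimality conditions give
$$p_j\ge p_{j'},\qquad U_j(s)-U_{j'}(s)\ge\omega(p_j-p_{j'}).$$
Since $s$ is independent of $\omega$, both $R$ and $E[v_K\mid\omega]$ are nonincreasing, and the latter falls strictly whenever $R$ does.

It remains to show that $R$ is not almost surely constant. Define the continuous function
$$\omega^*(s)=\min_{j\notin N^*}\frac{V^*(s)-U_j(s)}{p^*-p_j}.$$
A family lives in $N^*$ if $\omega<\omega^*(s)$, and outside it if $\omega>\omega^*(s)$. Suppose that $R=\rho$ almost surely. Then $\rho\in(0,1)$, since both $n_r$ and $n_0$ have residents. Pick $\omega_1<\omega_2$ with $R(\omega_1)=R(\omega_2)=\rho$. Then
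$$P(\omega^*(s)>\omega_1)\le\rho\le P(\omega^*(s)\ge\omega_2).$$
So $\omega^*(s)$ lies in $(\omega_1,\omega_2)$ with probability zero, but on each side of this interval with positive probability. This is impossible for a continuous function on a connected support.

**Statement 3.** By (1), $E[\max_kv_k-v_K\mid\omega]\le\omega p^*$. The gap between the two highest values is positive almost surely, and its distribution does not depend on $\omega$. So the probability of receiving the first choice tends to one as $\omega\to0$. For an overdemanded school,
$$P(K=k\mid\omega)\to D_k>q_k\ge P(K=k).\qquad∎$$

### A.5 Proof of Theorem 2

Suppose that a balanced equilibrium has $p_j>0$. Then $h_j=1$ and $n_j$ is full. Let $S=\{k:T_k<1\}$.

*Step 1: $j\in S$.* The budget set of a resident of $n_j$ is contained in $\{j\}\cup B(1)$. That of a resident of $n_0$ contains $B(1)$. If $j\in B(1)$, then $U_j\le U_0$ and nobody would pay $p_j$.

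*Step 2: $S$ is large.* Take $i\notin S$. For each $\ell$, the budget set $\{i\}\cup B(\ell+h_i)$ of $n_i$ is contained in the budget set $B(\ell)$ of $n_0$. A family that chooses $n_i$ must therefore almost surely attend the same school as it would from $n_0$. In particular, it receives its first choice whenever that school is outside $S$.

So, for each scarce $k\notin S$, at least $D_k-q_k$ of the families whose first choice is $c_k$ live in the neighborhoods of $S$. Summing gives
$$\sum_{k\notin S,\,k\ge1}(D_k-q_k)^+\le q(S).$$
Adding $\sum_{k\in S}(D_k-q_k)^+$ to both sides gives $X\le\sum_{k\in S}\max\{D_k,q_k\}$.

*Step 3: the lowest cutoff is at least $\alpha$.* Let $c_k$ have the lowest cutoff. Since $T_k<1$, it is full. Its students with numbers at most $T_k$ have $\ell\le T_k$ and access to all schools, so $c_k$ is their first choice. They have mass at most $T_kD_k$. Its other students are residents with $v_k>v_0$, and have mass at most $\theta_kq_k$. Hence $q_k\le T_kD_k+\theta_kq_k$, which gives $T_k\ge\alpha$.

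*Step 4: contradiction.* A resident of $n_0$ always has access to $B(1)$, and has access to all schools with probability at least $\alpha$. Thus
$$U_0(s)\ge E[v_{-S}\mid s]+\alpha\,g(S\mid s),\qquad U_j(s)\le E[v_{-S}\mid s]+g_j(S\mid s).$$
Every resident of $n_j$ has $U_j(s)>U_0(s)$, and hence $g_j(S\mid s)>\alpha\,g(S\mid s)$. By Definition 4 and Steps 1 and 2, such families have mass below $q_j$. This contradicts $n_j$ being full.

All prices are therefore zero. Take the balanced equilibrium of Proposition 1. At zero prices, the set of optimal neighborhoods does not depend on $\omega$. Replace $\sigma(s,\omega)$ by its average over $\omega$. The new strategy is optimal. Because $\omega$ is independent of $(s,v)$, it also leaves all neighborhood populations and enrollments unchanged. Now $(J,K)$ is independent of $\omega$, and the same handicaps, cutoffs, and strategy form an equilibrium for any wealth distribution. ∎

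### A.6 Proof of Lemma 3

Let $\varepsilon$ be standard normal, with $\bar\Phi(x)=P(\varepsilon>x)$ and $L(x)=E(\varepsilon-x)^+$. As $x\to\infty$, both $\log\bar\Phi(x)$ and $\log L(x)$ are asymptotic to $-x^2/2$. Comparing densities gives, for $x,b\ge0$,
$$\bar\Phi(x+b)\le e^{-xb}\bar\Phi(x),\qquad L(x+b)\le e^{-xb}L(x).\tag{2}$$

Define $a$ by $\bar\Phi(a)=1/m$, so that $a\sim\sqrt{2\log m}$. For any fixed real $b$, both $\bar\Phi(a+b)$ and $L(a+b)$ equal $m^{-1+o(1)}$.

Let $Y_n$ be the maximum of $n$ shocks. For fixed $b>0$ and large $m$, (2) gives
$$P(Y_m<a-b)\le\exp\{-m\bar\Phi(a-b)\}\le\exp\{-e^{(a-b)b}\},\tag{3}$$
which vanishes faster than any power of $1/m$. So does $E(a-b-Y_m)^+$, by the Cauchy–Schwarz inequality. Also, $E(Y_{2m}-a)^+\le2mL(a)\le2/a$. Therefore
$$E|Y_m-a|\to0,\qquad E|Y_{2m}-a|\to0.\tag{4}$$
In particular, $a-o(1)\le V_0(s)\le V^*(s)\le a+\kappa+o(1)$.

Now condition on $s$. For $k\ge1$, let $k^-$ be the school just below $k$ in the order. The value $v_k$ is independent of the values of lower schools. By Jensen's inequality,
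$$E(v_k-V_k)^+\le E(v_k-V_{k^-})^+\le E\big(v_k-\max_{l\prec k}v_l\big)^+=V_k-V_{k^-}.$$
The sum telescopes:
$$\sum_{k\ge1}L(V_k-\mu_k)\le V^*-V_0\le\kappa+o(1).\tag{5}$$

Let $\lambda=E[Y_m]-\kappa$, which tends to infinity. Then $V_k-\mu_k\ge\lambda$ for all $k$. For $b>0$, use the bound of Lai and Robbins (1976),
$$\max_k(v_k-V_k)\le b+(v_0-V_0)^++\sum_{k\ge1}(v_k-V_k-b)^+ .$$
By (2), (4), and (5), the right-hand side has expectation at most $b+o(1)+e^{-\lambda b}(\kappa+o(1))$. Taking $b=\lambda^{-1/2}$ completes the proof. ∎

### A.7 Proof of Theorem 3

**Statement 1.** Lemma 2 gives $U_k\ge V_k$ for all $k$. By Lemma 3, the equilibrium utility of every type $(s,\omega)$ is at least
$$\max_k\{V_k(s)-\omega p_k\}\ge E\big[\max_k(v_k-\omega p_k)\mid s\big]-\eta_m .$$
Divide by $\omega$ and average. Total housing expenditure is $\sum_{k\ge1}p_kq_k$, so
$$E[v_K/\omega]-\sum_{k\ge1}p_kq_k\ge E\big[\max_k(v_k/\omega-p_k)\big]-\eta_mE[1/\omega].\tag{6}$$
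Every feasible $K'$ has $E[p_{K'}]\le\sum_{k\ge1}p_kq_k$. Bounding the maximum in (6) below by $v_{K'}/\omega-p_{K'}$ gives the first inequality. Using $E[p_K]\le\sum_{k\ge1}p_kq_k$ on the left of (6) gives the second.

**Statement 2.** Let $\theta=\max_k\theta_k$. If $v_k>v_0$, then $\varepsilon_k+\kappa$ exceeds the largest shock in $c_0$. By (3),
$$\theta\le\bar\Phi(a-1-\kappa)+P(Y_m<a-1)\le m^{-1+o(1)}.$$
Let $\tilde K$ be a family's favorite school in $B(\ell)$. It is independent of $\omega$. Under ordinary DA, $K\ne\tilde K$ only if the family prefers its local school to $c_0$. At every wealth level this has probability at most $\theta$. The total variation distance is therefore at most $2\theta$.

**Statement 3.** We have $D_k\le\theta$, so
$$\alpha\ge\frac{1-\theta}{\kappa m\theta}\ge m^{-o(1)}.$$
Every large set has $|S|\ge X/\max\{\theta,\kappa/m\}\ge m^{1-o(1)}$.

For every $s$ and $j\in S$, with $\varepsilon$ independent of $Y_m$,
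$$g_j(S\mid s)\le E(\varepsilon+\kappa-Y_m)^+\le L(a-1-\kappa)+E(a-1-Y_m)^+\le m^{-1+o(1)}.$$
Next consider the event that some shock in $S$ exceeds $a+\kappa+1$, while all shocks outside $S$, including those in $c_0$, are at most $a$. On this event $\max_{k\in S}v_k-v_{-S}\ge1$. Hence
$$g(S\mid s)\ge\Big(1-\frac1m\Big)^{2m}\Big[1-\big(1-\bar\Phi(a+\kappa+1)\big)^{|S|}\Big]\ge m^{-o(1)}.$$
For large $m$, then, $g_j(S\mid s)<\alpha\,g(S\mid s)$ for every large $S$, every $j\in S$, and every $s$. There is no dominant school, and Theorem 2 applies.

Finally, let $F$ be the set of families with $K\notin B(t)$. They attend their local school and prefer it to $c_0$, so $F$ has mass at most $\theta$. Fact 2 gives the last claim. ∎

### A.8 Proof of Corollary 1

Here $V_k$ does not depend on $s$. We first show that, for any order with $c_0$ at the bottom,
$$\sum_{k\ge1}q_k\,(a+\delta_k-V_k)^+=o(1),\qquad V_0=a+o(1).\tag{7}$$
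The second part is (4). For the first, fix $b>0$. By (5), at most $(\kappa+o(1))/L(a-b)$ schools have $V_k<a+\delta_k-b$. By (2),
$$mL(a-b)\ge m\,(b/2)\,\bar\Phi(a-b/2)\to\infty .$$
These schools are thus $o(m)$ in number and have total capacity $o(1)$. The shortfall at each is at most $\kappa+o(1)$. Since $b$ is arbitrary, (7) follows.

**Statement 1.** Let $k(\omega)$ be the school assigned under complete stratification. Each family could live in $n_{k(\omega)}$ and obtain at least $V_{k(\omega)}-\omega p_{k(\omega)}$. Divide by $\omega$ and average. Housing expenditures cancel, since both equal $\sum_{k\ge1}p_kq_k$. Thus
$$E[v_K/\omega]\ge E[V_{k(\omega)}/\omega]\ge E[(a+\delta^*)/\omega]-o(1).$$
The last step holds because the shortfalls in (7) are bounded and vanish in probability, and $1/\omega$ is integrable. On the other hand, $v_K$ is at most $\delta_K$ plus the largest of the $2m$ shocks. By (4), $E[v_K/\omega]\le E[(a+\delta_K)/\omega]+o(1)$. Writing $y=1/\omega$, we obtain
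$$E[y(\delta^*-\delta_K)]\le o(1).\tag{8}$$

Fix $\gamma>0$. Since $y$ is atomless, there is $r>0$ such that $y$ lies in any interval of length $r$ with probability at most $\gamma$. For $\tau\in[0,\kappa]$, let
$$H_\tau=\{\delta^*>\tau\},\qquad G_\tau=\{\delta_K>\tau\},\qquad d(\tau)=P(H_\tau\setminus G_\tau).$$
Feasibility gives $P(G_\tau)\le P(H_\tau)$, so the two events differ with probability at most $2d(\tau)$. If $H_\tau$ is not null, it equals $\{y>y_\tau\}$ almost surely for some $y_\tau>0$, and
$$E[y(1_{H_\tau}-1_{G_\tau})]\ge E[(y-y_\tau)(1_{H_\tau}-1_{G_\tau})]\ge E[(y-y_\tau)1_{H_\tau\setminus G_\tau}]\ge r\,(d(\tau)-\gamma).$$
The outer inequality is trivial if $H_\tau$ is null. Integrating over $\tau$ and using (8),
$$E|\delta_K-\delta^*|\le2\int_0^\kappa d(\tau)\,d\tau\le2\kappa\gamma+o(1)/r .$$
Since $\gamma$ is arbitrary, the statement follows.

**Statement 2.** Independence follows from Theorem 3. By (4), every feasible assignment has match quality at most $a+\sum_{k\ge1}q_k\delta_k+o(1)$. We show that handicapped DA attains this bound up to $o(1)$.

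Order the schools so that lower cutoffs come higher, with $c_0$ at the bottom. If $k\in B(t)$, then $B(t)$ contains every $l\preceq k$. Let $W(t)$ be the expected value of the best school in $B(t)$, so that $W(t)\ge V_k$ for all $k\in B(t)$. A family's number is independent of $v$, so $E[v_K]\ge E[W(t)]$.

Define $K'$ by moving families from $c_0$ into all vacant scarce seats, which is possible because $Q<1$. Schools with vacancies have cutoff 2 and belong to every $B(t)$. Hence $K'\in B(t)$ outside a set of mass at most $\theta$. Therefore
$$E[v_K]\ge E[V_{K'}]-\theta\,(V^*-V_0)=\sum_{k\ge1}q_kV_k+(1-Q)V_0-o(1)\ge a+\sum_{k\ge1}q_k\delta_k-o(1),$$
where the last inequality is (7). ∎
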